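# The complete long-time expansion of viscous axisymmetric flows, and its first logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We expand axisymmetric Navier–Stokes flows without swirl to every order as $t\to\infty$. The data may have any size and sign, and the order of the moment we assume is sharp. The logarithmic term predicted at third order does not occur. For nonzero impulse the first logarithm appears two orders later; it is cubic in the impulse, and we compute it in closed form. We also locate the first logarithm for zero impulse. The expansion and the closed formula extend to global regular flows in $\mathbb R^3$ with no symmetry.

## 1. Introduction

Let $\Omega=\{x=(r,z):r>0\}$, with the measure $dr\,dz$. The vorticity $\omega e_\theta$ of an axisymmetric flow $u$ without swirl satisfies
$$\partial_t\omega+u\cdot\nabla\omega-\frac{u_r}{r}\omega=\Big(\partial_r^2+\frac1r\partial_r+\partial_z^2-\frac1{r^2}\Big)\omega .$$
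For every $\omega_0\in L^1(\Omega)$ there is a unique global mild solution [GS1]. If $r^2\omega_0\in L^1(\Omega)$, the impulse $I=\int_\Omega r^2\omega$ is conserved [V]. Put
$$s=\frac{r^2+z^2}{4},\qquad G_1=\frac{re^{-s}}{16\sqrt\pi},\qquad G_2=-\partial_zG_1 .$$
We say that a term $t^{-2-n/2}(\log t)^kW(x/\sqrt t)$ has *level* $n$.

### Previous results

* Gallay and Šverák [GS1] obtained the level 0 profile $IG_1$ for $\omega_0\ge0$.
* Vila [V] removed the sign condition. Assuming $(1+r^3+r^2|z|+r|z|)\omega_0\in L^1(\Omega)$, he obtained the level 1 profile $J_\infty G_2$, where $J_\infty=\lim_{t\to\infty}\int_\Omega r^2z\,\omega$. With more moments he bounded the remainder in $L^p(\Omega)$ by $O(t^{1/p-3}\log t)$, and he described level 2 as the first resonant term.
* Seis and Winkler [SW] obtained, for data in a Gaussian-weighted space, the first nonvanishing level and the next one. Their remainder also has a logarithmic loss, attributed to resonance.
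* Without symmetry, Gallay and Wayne [GW] obtained levels 0 and 1. Their Remark 4.4 announces logarithms at level 2.
* For zero impulse, Yamamoto [Y2], extending [FM], expanded the velocity through level 6 and showed by parity that these levels contain no logarithm. His remainder bound has a logarithm at level 7, which he expects to be optimal. In [Y1] he notes that renormalization can be iterated to any order, without identifying the time dependence of the resulting terms.

### New results

**Theorem 1 (all orders).** Let $m\ge0$ be real and assume
$$(1+r^2|x|^m)\,\omega_0\in L^1(\Omega).\tag{1.1}$$
There are unique profiles $W_{n,k}$, with $W_{n,k}e_\theta$ in the Schwartz class of $\mathbb R^3$, such that
$$\omega(t,x)=\sum_{0\le n\le m}\ \sum_{0\le k\le n/4}\frac{(\log t)^k}{t^{2+n/2}}\,W_{n,k}\Big(\frac x{\sqrt t}\Big)+\varrho(t,x),\tag{1.2}$$
$$\big\|(1+|x|/\sqrt t)^m\varrho(t)\big\|_{L^p(\Omega)}=o\big(t^{\frac1p-2-\frac m2}\big),\qquad 1\le p\le\infty .$$
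The velocity generated by $\varrho$ is $o(t^{\frac3{2q}-\frac32-\frac m2})$ in $L^q(\mathbb R^3)$ for $1<q\le\infty$. We have $W_{0,0}=IG_1$ and, if $m\ge1$, $W_{1,0}=J_\infty G_2$. If all levels below $\kappa$ vanish, then
$$W_{n,k}=0\quad\text{for }k>\frac{n-\kappa}{2\kappa+4}.\tag{1.3}$$

The case $m=1$ is Vila's theorem without the hypothesis on $r|z|\omega_0$. The case $m=2$ removes the logarithm from his remainder bound. Proposition 11 shows that the exponent $m$ in (1.1) cannot be lowered.

To describe the next profiles, set
$$\Phi_k(s)=\int_0^1\lambda^{k-1/2}e^{-\lambda s}\,d\lambda\quad(k\ge0),\qquad \Phi_{-1}=-2e^{-s}-2s\Phi_0,$$
$$v=\Phi_{-1}+3\Phi_0-3\Phi_1-\Phi_2,\qquad \Theta=\frac{rz\,e^{-s}v(s)}{3072\,\pi},$$
$$\Lambda=\frac{G_1}{128\pi}\left[\frac{84\pi-151\sqrt3}{4725}\Big(s^2-7s+\frac{35}4\Big)+\frac{37\sqrt3-18\pi}{2835}\cdot\frac{4z^2-r^2}{20}\Big(s-\frac92\Big)\right].$$

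**Theorem 2 (the first logarithm).** The following hold whenever $m$ is at least the level concerned.

(a) Levels 2 and 3 contain no logarithm, and
$$W_{2,0}-I^2\Theta\in\operatorname{span}\{(z^2-2)G_1,\ (r^2-8)G_1\},$$
$$W_{3,0}+IJ_\infty\partial_z\Theta\in\operatorname{span}\{(z^3-6z)G_1,\ z(r^2-8)G_1\}.$$

(b) $W_{4,1}=I^3\Lambda$. Thus a term of size $t^{-4}\log t$ is present if and only if $I\ne0$.

(c) If $I=0$, there is no logarithm below level 7, and $W_{7,1}=J_\infty^3\widetilde\Lambda$ for a universal profile $\widetilde\Lambda\not\equiv0$. There are arbitrarily small data in $C_c^\infty(\Omega)$ with $I=0$ and $J_\infty\ne0$.

**Theorem 3 (no symmetry).** Let $u\in C([0,\infty);H^1(\mathbb R^3))$ be a global strong Navier–Stokes solution, with $u$ and $\boldsymbol\omega=\operatorname{curl}u$ bounded on every $[0,T]\times\mathbb R^3$. Let $m\ge0$ and assume $(1+|x|)^{m+1}\boldsymbol\omega_0\in L^1(\mathbb R^3)$. Then $\boldsymbol\omega$ has a unique expansion (1.2), with divergence-free Schwartz profiles $\boldsymbol W_{n,k}$ obeying (1.3), and
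$$\big\|(1+|x|/\sqrt t)^{m+1}\varrho(t)\big\|_{L^p(\mathbb R^3)}=o\big(t^{\frac3{2p}-2-\frac m2}\big),\qquad1\le p\le\infty.$$
Choose the axes so that $\frac12\int x\times\boldsymbol\omega_0=\pi Ie_z$. If $m\ge4$, then $\boldsymbol W_{4,1}=I^3\Lambda e_\theta$.

Theorem 3 includes global regular flows with swirl. It shows that the level 2 logarithm anticipated in [GW, V, SW] never occurs; the upper bounds proved in those papers are unaffected. Theorem 2(c) confirms Yamamoto's expectation in dimension three. We do not decide whether the powers $k\ge2$ allowed in (1.2) actually occur.

**Methods.** Self-similar variables and spectral projections come from [GW], moment expansions of the heat flow from [DZ], and recursions with polynomial coefficients from [FS]. Our parity argument extends that of [Y2] to all orders. The first nonlinear correction was studied formally in [KO, RC]. The weak hypothesis (1.1) is made possible by a bound on $\int_0^\infty\|u_r/r\|_\infty dt$ for all $L^1$ data (Lemma 8). A bound of this kind was used for vortex filaments in [GS2].

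## 2. A common framework

### 2.1 The rescaled equation

**Case A (Theorems 1 and 2): $d=5$, $\sigma=0$.** Call a scalar function on $\mathbb R^5$ *admissible* if it depends only on $(r,z)$, where $X=(y,z)\in\mathbb R^4\times\mathbb R$ and $r=|y|$. For admissible $f$ put
$$\phi=(-\Delta)^{-1}f,\qquad U[f]=(-y\,\partial_z\phi,\ 2\phi+r\partial_r\phi).$$
This is the axisymmetric Biot–Savart law for the vorticity $rf$, whose Stokes stream function is $r^2\phi$. As is classical, $\eta=\omega/r$ solves
$$\partial_t\eta+U\cdot\nabla\eta=\Delta\eta\quad\text{in }\mathbb R^5,\qquad U=U[\eta],\quad |U|=|u|,\quad \operatorname{div}U=-2\partial_z\phi=\frac{2u_r}r .\tag{2.1}$$
Define
$$B(f,F)=U[f]\cdot\nabla F=\operatorname{div}(U[f]F)+2(\partial_z\phi)F,$$
and write $\eta=t^{-5/2}f(\log t,X/\sqrt t)$.

**Case B (Theorem 3): $d=3$, $\sigma=1$.** The admissible functions are the divergence-free vector fields. Let $U[f]$ be the Biot–Savart velocity of $f$, and let $B(f,F)=-\operatorname{curl}(U[f]\times F)$. Write $\boldsymbol\omega=t^{-2}f(\log t,x/\sqrt t)$.

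In both cases $f(\tau,\xi)$ solves
$$\partial_\tau f=\mathcal Lf-e^{-\tau}B(f,f),\qquad \mathcal L=\Delta+\tfrac12\xi\cdot\nabla+\tfrac{d+\sigma}2 .\tag{2.2}$$
The reflection $\mathcal Rf(\xi)=(-1)^\sigma f(-\xi)$ commutes with $\mathcal L$, and the definitions give
$$\mathcal RB(f,F)=-B(\mathcal Rf,\mathcal RF).\tag{2.3}$$

### 2.2 Norms

For continuous $f$ and $\mu\ge0$ let
$$\|f\|_{(\mu)}=\int_{\mathbb R^d}\langle\xi\rangle^\mu\sup_{|\xi'-\xi|\le1}|f(\xi')|\,d\xi,\qquad \langle\xi\rangle=(1+|\xi|^2)^{1/2}.$$
This norm controls $\langle\xi\rangle^\mu f$ in $L^1\cap L^\infty$. Dilations by factors in a compact subset of $(0,\infty)$ are uniformly bounded for it, and
$$\|K*f\|_{(\mu)}\le C\|\langle\xi\rangle^\mu K\|_{L^1}\|f\|_{(\mu)}.\tag{2.4}$$
Let $\mathcal X$ be the space of continuous admissible $f$ with $\|f\|:=\|f\|_{(m+\sigma)}<\infty$. For an admissible distribution $h$ put
$$\|h\|_*=\inf\Big\{\sum_{j=0}^d\|h_j\|_{(m+\sigma)}:\ h=h_0+\sum_{j=1}^d\partial_jh_j\Big\}.$$

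In Case A we have
$$\|\langle\xi\rangle^\mu(r+r^3)f\|_{L^p(\Omega)}\le C\|f\|_{(\mu)},\qquad 1\le p\le\infty.\tag{2.5}$$
For $p=1$, use $d\xi=2\pi^2r^3dr\,dz$ and the uniform local integrability of $r^{-2}$ in $\mathbb R^5$. For $p=\infty$, note that the unit neighbourhood of the sphere $\{|y|=r\}\times\{z\}$ has volume at least $c(1+r^3)$. Other $p$ follow by interpolation.

In both cases,
$$\|B(f,F)\|_*\le C\|f\|_{(0)}\|F\|.\tag{2.6}$$
Indeed, $\nabla(-\Delta)^{-1}$ maps $L^1\cap L^\infty$ to $L^\infty$. In Case A we also use (2.5) and the estimate $\|u\|_\infty^2\le C\|\omega\|_{L^1(\Omega)}\|\omega\|_\infty$ of [GS1, Proposition 2.3]. Note too that $B$ maps pairs of Schwartz functions to Schwartz functions.

### 2.3 Linear estimates

Let $\Gamma_t$ be the heat kernel of $\mathbb R^d$. Then
$$e^{\tau\mathcal L}f(\xi)=e^{\sigma\tau/2}\int\Gamma_{1-e^{-\tau}}(\xi-e^{-\tau/2}Y)f(Y)\,dY,\tag{2.7}$$
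whose Fourier transform is $e^{\sigma\tau/2}e^{-(1-e^{-\tau})|k|^2}\hat f(e^{-\tau/2}k)$.

Define $P_nf$ by requiring $e^{|k|^2}\widehat{P_nf}$ to be the homogeneous part of degree $n+\sigma$ in the Taylor expansion of $e^{|k|^2}\hat f$ at $0$. The $P_n$ are mutually annihilating projections. They preserve admissibility and commute with $e^{\tau\mathcal L}$ and $\mathcal R$. For $n\le m$ we have $\|P_nh\|\le C\|h\|_*$.

The range $\mathcal H_n$ of $P_n$ consists of the admissible combinations of derivatives of $\Gamma_1$ of order $n+\sigma$. On $\mathcal H_n$ we have $\mathcal L=-n/2$ and $\mathcal R=(-1)^n$.

Put $Q=1-\sum_{0\le n\le m}P_n$. All moments of $Qf$ of order at most $m+\sigma$ vanish. In Case B this uses that an integrable divergence-free field has mean zero.

**Lemma 4.** We have $\|e^{\tau\mathcal L}f\|\le C\|f\|$ and $\|e^{\tau\mathcal L}h\|\le C(1+\tau^{-1/2})\|h\|_*$. For $e^{\tau\mathcal L}Q$ both bounds hold with an extra factor $e^{-m\tau/2}$. Moreover, $e^{m\tau/2}\|e^{\tau\mathcal L}Qf\|\to0$ for each $f\in\mathcal X$.

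*Proof.* For $\tau\le2$, (2.7) is a bounded dilation followed by a convolution, so (2.4) applies.

Let $\mu=m+\sigma$ and $N=\lfloor\mu\rfloor$. Uniformly for $\frac12\le a\le1$,
$$\Big\|\Gamma_a(\cdot-Y)-\sum_{|\alpha|\le N}\frac{(-Y)^\alpha}{\alpha!}\partial^\alpha\Gamma_a\Big\|_{(\mu)}\le C\min(|Y|^{N+1},|Y|^\mu).$$
This follows from Taylor's formula for $|Y|\le1$ and the triangle inequality for $|Y|\ge1$. Hence, for $\tau\ge1$,
$$e^{m\tau/2}\|e^{\tau\mathcal L}Qf\|\le C\int|Y|^\mu\min\big(1,|e^{-\tau/2}Y|^{N+1-\mu}\big)|Qf(Y)|\,dY .$$
The right side is at most $C\|f\|$, and it tends to zero by dominated convergence. For $h$ and $\tau\ge2$, apply this to $f=e^{\mathcal L}h$. Adding the components in the spaces $\mathcal H_n$ gives the bounds without $Q$. ∎

**Lemma 5.** Let $w:[0,\infty)\to\mathcal X$ be locally bounded and satisfy Duhamel's formula for $\partial_\tau w=\mathcal Lw+h$.

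(i) If $\|h\|_*\le Ce^{-\delta\tau}\|w\|$ with $\delta>0$, then $w$ is bounded.

(ii) If $\|h\|_*\le Ce^{-\beta\tau/2}$, $0\le\nu\le m$ and $\nu<\beta$, there are $c_n\in\mathcal H_n$ such that
$$w=\sum_{n\le\nu}e^{-n\tau/2}c_n+o(e^{-\nu\tau/2})\quad\text{in }\mathcal X.$$

*Proof.* (i) Lemma 4 gives
$$\sup_{[\tau_0,\tau_1]}\|w\|\le C\|w(\tau_0)\|+Ce^{-\delta\tau_0}\sup_{[\tau_0,\tau_1]}\|w\|.$$
Take $\tau_0$ large.

(ii) We have $\partial_\tau(e^{n\tau/2}P_nw)=O(e^{(n-\beta)\tau/2})$. For $n\le\nu$ this gives $P_nw=e^{-n\tau/2}c_n+O(e^{-\beta\tau/2})$. For $\nu<n\le m$ it gives $P_nw=o(e^{-\nu\tau/2})$. Duhamel's formula from time $\tau_0$ and Lemma 4 give
$$\limsup_{\tau\to\infty}e^{\nu\tau/2}\|Qw(\tau)\|\le Ce^{-(\beta-\nu)\tau_0/2}.$$
Let $\tau_0\to\infty$. ∎

**Lemma 6.** Let $w$ be a bounded scalar or vector solution of $\partial_tw=\Delta w+\sum_j\partial_j(b_jw)+cw$ on $[t_0,t_1]\times\mathbb R^d$. Suppose the scalar or matrix coefficients satisfy $(t_1-t_0)(|b|^2+|c|)\le K$. Then $|w(t)|\le C_K\Gamma_{2(t-t_0)}*|w(t_0)|$.

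*Proof.* Rescale to $[0,1]$. Since $\Gamma_t+\sqrt t|\nabla\Gamma_t|\le C\Gamma_{2t}$, Duhamel's formula gives
$$|w(t)|\le C\Gamma_{2t}*|w(0)|+C\int_0^t(t-t')^{-1/2}\,\Gamma_{2(t-t')}*|w(t')|\,dt'.$$
Iterate this inequality. The $j$-th term is at most $\frac{C^{j+1}}{(j/2)!}\Gamma_{2t}*|w(0)|$. The remainder tends to zero because $w$ is bounded. ∎

## 3. A priori bounds

**Proposition 7.** Under the hypotheses of Theorem 1 or Theorem 3, $\sup_{\tau\ge0}\|f(\tau)\|<\infty$.

*Proof in Case B.* Lemma 6 on $[0,T]$ and (2.4) show that $f$ is locally bounded in $\mathcal X$.

By the energy inequality there is $t'\in[t/4,t/2]$ with $\|\nabla u(t')\|_{L^2}\le Ct^{-1/2}$. Hence $\|u(t')\|_{L^3}\le Ct^{-1/4}$. For large $t$, Kato's theorem for small $L^3$ data [K] gives
$$\|u(t)\|_\infty\le C(t-t')^{-1/2}\|u(t')\|_{L^3}\le Ct^{-3/4}.$$
Thus $e^{-\tau}\|U[f]\|_\infty=\sqrt t\|u(t)\|_\infty\le Ce^{-\tau/4}$, and Lemma 5(i) applies. ∎

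We turn to Case A. By [GS1, Theorem 1.1 and the bounds stated after it], $\omega\in C([0,\infty);L^1(\Omega))$ and
$$\|\omega(t)\|_{L^1(\Omega)}\le\|\omega_0\|_{L^1(\Omega)},\qquad \sqrt t\,\|u(t)\|_\infty\le A,$$
where $A$ depends only on $\|\omega_0\|_{L^1(\Omega)}$. Regularity of bounded solutions [KNSS, §4] and scaling give $\|\nabla^ju\|_\infty\le C(j,A)t^{-(j+1)/2}$. In particular $|u_r/r|\le C/t$ and $|\eta|\le Ct^{-3/2}$. Lemma 6 applied to (2.1) therefore yields
$$|\eta(t)|\le C\,\Gamma_t*|\eta(t/2)|.\tag{3.1}$$

Kato's inequality applied to (2.1) gives, for weights $h\ge0$ and $t>0$,
$$\frac d{dt}\int_{\mathbb R^5}h|\eta|\le\int_{\mathbb R^5}\Big(\partial_th+\Delta h+U\cdot\nabla h+\frac{2u_r}rh\Big)|\eta|,\tag{3.2}$$
with equality if $\eta\ge0$. We use only weights in $W^{2,1}_{\rm loc}$ with $r^2(h+|\nabla h|)$ bounded. For these, mollification is justified because $\eta$ is bounded. A cutoff at infinity can be removed because $r^{-2}\eta\in L^1(\mathbb R^5)$.

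**Lemma 8.** For every $\omega_0\in L^1(\Omega)$,
$$\int_0^\infty\|u_r(t)/r\|_\infty\,dt\le C(\|\omega_0\|_{L^1(\Omega)}).$$

*Proof.* Define $\varphi$ by $\varphi(0)=0$ and $\varphi'(\lambda)=(1+\lambda)^{-2}e^{-A\min(\lambda,4A)}$. Then $0\le\varphi\le\min(1,\lambda)$. Considering $\lambda<4A$ and $\lambda>4A$ separately shows that $\varphi''+A\varphi'\le\lambda\varphi'/4$.

Take $h=r^{-2}\varphi(\lambda)$ with $\lambda=r/\sqrt t$. Its second derivatives are $O(r^{-3})$ near the axis, hence locally integrable. The bracket in (3.2) equals
$$\frac1{tr^2}\Big[\varphi''+\Big(\sqrt t\,u_r-\frac1\lambda-\frac\lambda2\Big)\varphi'\Big]\le-\frac1{tr^2}\Big(\frac1\lambda+\frac\lambda4\Big)\varphi'\le-\frac{e^{-4A^2}}{5\sqrt t\,r^3}.$$
Put $D(t)=\|\eta(t)\|_{L^1(\Omega)}$. Integrating (3.2) in time gives
$$\int_0^\infty t^{-1/2}D(t)\,dt\le5e^{4A^2}\|\omega_0\|_{L^1(\Omega)}.\tag{3.3}$$

Each sphere $\{|y|=r\}\times\{z\}$ meets a ball of radius $R$ in a set of three-dimensional measure at most $CR^3$. So the integral of $|\eta(t)|$ over any such ball is at most $CR^3D(t)$. Summing over dyadic shells in (3.1) gives $\|\eta(t)\|_\infty\le Ct^{-1}D(t/2)$.

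Finally, $|u_r/r|\le|\nabla\phi|\le C|X|^{-4}*|\eta|$. Split this convolution at distance $\sqrt t$ and use dyadic shells outside. We get
$$\|u_r/r\|_\infty\le C\sqrt t\,\|\eta\|_\infty+Ct^{-1/2}D(t)\le Ct^{-1/2}\big(D(t/2)+D(t)\big).$$
Now apply (3.3). ∎

**Lemma 9.** Let $h>0$ be smooth on $\mathbb R^5$, of polynomial growth, with $\sqrt T|\nabla h|+T|\Delta h|\le Kh$. Then
$$\int h|\eta(t)|\le C\int h|\eta_0|\qquad(0\le t\le T),$$
where $C$ depends only on $K$ and $\|\omega_0\|_{L^1(\Omega)}$. If $\omega_0\ge0$, then also $\int h\eta_0\le C\int h\eta(t)$.

*Proof.* Take $L$ so large that $h_\varepsilon=h\langle\varepsilon X\rangle^{-L}$ has $r^2h_\varepsilon$ bounded. For small $\varepsilon$, $h_\varepsilon$ satisfies the hypothesis with $K+1$. The bracket in (3.2) is then bounded in absolute value by
$$\Big[(K+1)\big(T^{-1}+A(tT)^{-1/2}\big)+2\|u_r/r\|_\infty\Big]h_\varepsilon .$$
By Lemma 8, the integral of this coefficient over $(0,T)$ is bounded independently of $T$. Apply Gronwall's inequality on $[t_0,t]$. Let $t_0\to0$, using continuity in $L^1(\Omega)$. Then let $\varepsilon\to0$, using monotone convergence.

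If $\omega_0\ge0$, then $\eta\ge0$ by the maximum principle. So (3.2) is an equality, and the argument works in both directions. ∎

*Proof of Proposition 7 in Case A.* Hypothesis (1.1) gives $\langle X\rangle^m\eta_0\in L^1(\mathbb R^5)$. Lemma 9 with $h=1$, together with (3.1) and (2.4), shows that $\|f(\tau)\|_{(0)}$ is bounded. The same argument with $h=\langle X\rangle^m$ shows that $f$ is locally bounded in $\mathcal X$. By (2.6), Lemma 5(i) applies with $\delta=1$. ∎

## 4. The expansion

In this section a *polynomial* is a polynomial in $\tau$ with admissible Schwartz coefficients, and $\deg0=-\infty$.

**Lemma 10.** The operator $\mathcal L+n/2$ is bijective on the admissible Schwartz functions in $\ker P_n$. For every polynomial $H$, the equation $(\partial_\tau-\mathcal L-n/2)F=H$ has a polynomial solution. Every such solution satisfies
$$\deg(1-P_n)F\le\deg H,\qquad\partial_\tau P_nF=P_nH .$$

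*Proof.* On $\mathcal H_j$ with $j<n$, the operator is a nonzero scalar. It remains to consider Schwartz functions $H$ whose moments of order at most $n+\sigma$ vanish. With $\lambda=e^{-\tau/2}$, the Fourier transform of $e^{(n+1)\tau/2}e^{\tau\mathcal L}H$ is
$$\lambda^{-n-\sigma-1}\hat H(\lambda k)\,e^{-(1-\lambda^2)|k|^2}.$$
This family is bounded in the Schwartz class. That is clear for $\lambda\ge\frac12$. For $\lambda\le\frac12$, Taylor's formula bounds every $k$-derivative of $\lambda^{-n-\sigma-1}\hat H(\lambda k)$ by a polynomial in $|k|$, uniformly in $\lambda$.

Hence $H\mapsto-\int_0^\infty e^{n\tau/2}e^{\tau\mathcal L}H\,d\tau$ is a two-sided inverse of $\mathcal L+n/2$ on these functions. The remaining claims follow from the finite sum
$$(1-P_n)F=-\sum_{j\ge0}(\mathcal L+n/2)^{-j-1}\partial_\tau^j(1-P_n)H.\qquad∎$$

### 4.1 Construction

We claim that there are polynomials $F_n$, $0\le n\le m$, such that
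$$\Big(\partial_\tau-\mathcal L-\frac n2\Big)F_n=-\sum_{i+j=n-2}B(F_i,F_j),\tag{4.1}$$
$$f=\sum_{n\le m}e^{-n\tau/2}F_n(\tau)+o(e^{-m\tau/2})\quad\text{in }\mathcal X.\tag{4.2}$$

Let $n\le m$. Suppose that $F_0,\dots,F_{n-1}$ satisfy (4.1) and
$$f=\sum_{j<n}e^{-j\tau/2}F_j+o(e^{-(n-1)\tau/2}).$$
For $n=0$ this holds by Proposition 7. Choose a polynomial solution $F_n$ of (4.1), and put $w=f-\sum_{j\le n}e^{-j\tau/2}F_j$. Then $\partial_\tau w=\mathcal Lw+h$, where
$$h=-e^{-\tau}\Big(B(f,f)-\sum_{i+j\le n-2}e^{-(i+j)\tau/2}B(F_i,F_j)\Big).$$
By (2.6) and the induction hypothesis, $\|h\|_*=O(e^{-\beta\tau/2})$ for every $\beta<n+1$.

Apply Lemma 5(ii), with $\nu=n$ if $n<\lfloor m\rfloor$ and $\nu=m$ otherwise. Since $w=o(e^{-(n-1)\tau/2})$, the constants $c_j$ with $j<n$ vanish. Replacing $F_n$ by $F_n+c_n$ preserves (4.1) and completes the induction.

### 4.2 Parity

Suppose $F_n=0$ for $n<\kappa$; this is always true with $\kappa=0$. Put
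$$F_n^\pm=\tfrac12\big(F_n\pm(-1)^n\mathcal RF_n\big),\qquad d_n=\frac{n-\kappa}{2\kappa+4}.$$
Since $\mathcal R=(-1)^n$ on $\mathcal H_n$, we have $P_nF_n^-=0$. We claim that
$$\deg F_n^+\le d_n,\qquad\deg F_n^-\le d_n-\tfrac12.\tag{4.3}$$
This is trivial for $n<\kappa$. For $n\ge\kappa$ we use induction, noting that $d_i+d_j=d_n-\frac12$ when $i+j=n-2$. By (2.3), equation (4.1) splits in two.

* The source for $F_n^-$ consists of the terms $B(F_i^\pm,F_j^\pm)$ with equal signs. Its degree is at most $d_n-\frac12$. Since $P_nF_n^-=0$, Lemma 10 gives the same bound for $F_n^-$.
* The source for $F_n^+$ consists of the terms with opposite signs. Its degree is at most $d_n-1$. Since $d_n\ge0$, Lemma 10 gives $\deg F_n^+\le d_n$.

This proves (4.3). In particular, $F_n^-=0$ for $n<2\kappa+2$, and $F_n$ is independent of $\tau$ for $n<3\kappa+4$.

The function $Z=F^-_{2\kappa+2}$ is the unique Schwartz solution of
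$$(\mathcal L+\kappa+1)Z=B(F_\kappa,F_\kappa),\qquad P_{2\kappa+2}Z=0.\tag{4.4}$$
At level $3\kappa+4$, the only terms with opposite signs pair $F_\kappa$ with $Z$. Therefore
$$\partial_\tau F_{3\kappa+4}=-P_{3\kappa+4}\big(B(F_\kappa,Z)+B(Z,F_\kappa)\big).\tag{4.5}$$

### 4.3 Proof of Theorem 1, and of the expansion in Theorem 3

Define the profiles by $rF_n=\sum_k\tau^kW_{n,k}$ in Case A and $F_n=\sum_k\tau^k\boldsymbol W_{n,k}$ in Case B. The vorticity estimates follow from (4.2) and §2.2 by scaling. The restrictions on $k$ follow from (4.3). The profiles are unique because the functions $t^{-n/2}(\log t)^k$ have distinct orders of magnitude.

For the velocity in Case A, the case $q=\infty$ follows from (2.5) and the estimate quoted after (2.6). For $1<q<\infty$ and small $\delta>0$, [GS1, Proposition 2.4] gives
$$\|r^{1/q}u\|_{L^q(\Omega)}\le C\|r^{1+1/q-\delta}\omega\|_{L^p(\Omega)},\qquad \frac1p=\frac1q+\frac\delta2 .$$
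Apply this to the rescaled remainder and use (2.5).

Finally, $F_0\in\mathcal H_0$ and $F_1\in\mathcal H_1$. In Case A these spaces are spanned by $G_1/r$ and $G_2/r$. We have $\int_\Omega r^2G_1=\int_\Omega r^2zG_2=1$ and $\int_\Omega r^2zG_1=0$. Taking moments in (4.2) gives $W_{0,0}=IG_1$, the existence of $J_\infty$, and $W_{1,0}=J_\infty G_2$. Conservation of $I$ also shows that every profile other than $W_{0,0}$ has zero impulse. ∎

## 5. The first logarithm

### 5.1 Formulas, and proof of Theorem 2(a)

We work in Case A, with $s=|\xi|^2/4$, $\zeta=z/2$ and $g=e^{-s}$. Then
$$F_0=Mg,\qquad F_1=M'\zeta g=-M'\partial_zg,\qquad M=\frac I{16\sqrt\pi},\quad M'=\frac{J_\infty}{16\sqrt\pi}.$$
Treating $s$ and $\zeta$ as independent variables, and with $\phi=(-\Delta)^{-1}f$,
$$B(f,F)=\phi\,(F_\zeta+2\zeta F_s)+(s-\zeta^2)(\phi_sF_\zeta-\phi_\zeta F_s).\tag{5.1}$$

Let $Y_\ell(s,\zeta)=\zeta^\ell+\cdots$ be the admissible homogeneous harmonic polynomial of degree $\ell$. Thus $Y_0=1$, $Y_1=\zeta$ and $Y_2=\zeta^2-s/5$. We have
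$$\Delta(Y_\ell\gamma(s))=Y_\ell D_\ell\gamma,\qquad D_\ell=s\partial_s^2+(\ell+\tfrac52)\partial_s,$$
and $D_\ell$ is symmetric for the measure $s^{\ell+3/2}ds$.

The space $\mathcal H_n$ is spanned by the functions $Y_\ell L_j^{(\ell+3/2)}(s)g$ with $\ell+2j=n$, where the $L_j^{(\alpha)}$ are Laguerre polynomials. The polynomials in $g^{-1}\mathcal H_n$ are eigenfunctions of $\mathcal L^*$ with eigenvalue $-n/2$, so they annihilate $\ker P_n$ by Lemma 10. Hence $P_n$ is computed by pairing with them.

For $k\ge-1$,
$$\Phi_k'=-\Phi_{k+1},\qquad s\Phi_{k+1}=(k+\tfrac12)\Phi_k-g.\tag{5.2}$$
Also $\mathcal L(Y_\ell g\gamma)=Y_\ell g\,(D_\ell\gamma-s\gamma'-\frac\ell2\gamma)$. These identities give
$$(-\Delta)^{-1}(Y_\ell g)=Y_\ell\Phi_{\ell+1},$$
$$\big(\mathcal L+\tfrac{\ell+1}2\big)(Y_\ell g\Phi_k)=Y_\ell g\big[(k-\ell-1)\Phi_{k+1}+(k+1)\Phi_k-2g\big].\tag{5.3}$$

By (5.1), $B(g,g)=-2\zeta g\Phi_1$. By (5.3), $(\mathcal L+1)(\zeta gv)=-12\zeta g\Phi_1$. So (4.4) with $\kappa=0$ gives
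$$F_2^-=M^2\zeta w,\qquad w=gv/6,$$
that is, $rF_2^-=I^2\Theta$.

Next, $B(F_0,F_1)+B(F_1,F_0)=-MM'\partial_zB(g,g)$ and $\partial_z(\mathcal L+1)=(\mathcal L+\frac32)\partial_z$. Hence $F_3^-=-MM'\partial_z(\zeta w)$. The sources for $F_2^+$ and $F_3^+$ vanish, so these functions lie in $\mathcal H_2$ and $\mathcal H_3$. This proves (a). ∎

### 5.2 Proof of Theorem 2(b)

Write $(-\Delta)^{-1}(\zeta w)=\zeta\chi(s)$, so that $D_1\chi=-w$. By (5.1),
$$S:=B(g,\zeta w)+B(\zeta w,g)=S_0+Y_2S_2,$$
$$S_0=\Phi_1w+\tfrac25s(\Phi_1w'+2\Phi_1'w+\chi g),\qquad S_2=2\Phi_1w'-\Phi_1'w-3\chi g .$$
The relevant Laguerre polynomials are $p_0=s^2-7s+\frac{35}4$ and $p_2=\frac92-s$. They satisfy
$$\int_0^\infty p_0^2\,g\,s^{3/2}ds=\frac{105\sqrt\pi}8,\qquad\int_0^\infty p_2^2\,g\,s^{7/2}ds=\frac{945\sqrt\pi}{32}.$$
Thus (4.5) becomes
$$\partial_\tau F_4=-\frac{M^3g}{\sqrt\pi}\Big(\frac{8A_0}{105}p_0+\frac{32A_2}{945}Y_2p_2\Big),\qquad A_\ell=\int_0^\infty S_\ell\,p_\ell\,s^{\ell+3/2}ds.\tag{5.4}$$

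Integrate the terms containing $w'$ by parts. Eliminate $\chi$ using the symmetry of $D_1$ and the identities
$$p_0g=D_1\big((s-\tfrac32)g\big),\qquad sp_2g=-D_1\big((s+1)g\big).$$
With (5.2) and the notation $[\gamma]=\frac12\int_0^\infty gv\gamma\,s^{5/2}ds$, the result is
$$A_0=\tfrac1{15}\Big(35[\Phi_1]-7[s\Phi_1]-\tfrac{35}2[\Phi_2]-11[g]\Big),\qquad A_2=\tfrac12\Big(3[s\Phi_1]-\tfrac{15}2[\Phi_1]-11[g]\Big).\tag{5.5}$$

To evaluate the brackets, put $s=\rho^2$ and $E(\rho)=\int_0^\rho e^{-\lambda^2}d\lambda$. Then $\Phi_0=2E/\rho$, and (5.2) gives $\rho s\Phi_1=E-\rho g$ and
$$V:=\rho^5v=\big(-4s^3+6s^2-3s-\tfrac32\big)E+\big(-2s^2+4s+\tfrac32\big)\rho g .$$
Since $[\gamma]=\int_0^\infty gV\rho\gamma\,d\rho$, everything reduces to
$$a_n=\int s^ng^3\,d\rho,\qquad b_n=\int s^n\rho Eg^2\,d\rho,\qquad c_n=\int s^nE^2g\,d\rho .$$
Here $\int$ means $\frac12\int_{\mathbb R+i}$. This allows negative $n$, and it agrees with $\int_0^\infty$ for any combination of these even integrands that has no pole at $0$.

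Integration by parts gives
$$6a_n=(2n-1)a_{n-1},\qquad4b_n=2nb_{n-1}+a_n,\qquad2c_n=(2n-1)c_{n-1}+2b_{n-1}.\tag{5.6}$$
Set $a=a_0=\sqrt{3\pi}/6$, $b=b_{-1}$ and $c=c_0=E(\infty)^3/3=\pi^{3/2}/24$. Then:

| $n$ | $a_n$ | $b_n$ | $c_n$ |
|---|---|---|---|
| $-2$ | $12a$ | $-2b-3a$ | $(4c-8b-6a)/3$ |
| $-1$ | $-6a$ | $b$ | $2b-2c$ |
| $0$ | $a$ | $a/4$ | $c$ |
| $1$ | $a/6$ | $a/6$ | $c/2+a/4$ |
| $2$ | $a/12$ | $3a/16$ | $3c/4+13a/24$ |
| $3$ | $5a/72$ | $43a/144$ | $15c/8+37a/24$ |

Substitution yields
$$[s\Phi_1]=-6c-\tfrac52a,\qquad[\Phi_1]=-\tfrac32a,\qquad[\Phi_1/s]=8c-b-3a,$$
$$[g]=-\tfrac12a,\qquad[g/s]=\tfrac32(a-b),\qquad[\Phi_2]=\tfrac32[\Phi_1/s]-[g/s]=12c-6a .$$
By (5.5),
$$A_0=\tfrac1{15}\big(\tfrac{151}2a-168c\big)=\frac{\sqrt\pi}{180}(151\sqrt3-84\pi),\qquad A_2=\tfrac12\big(\tfrac{37}4a-18c\big)=\frac{\sqrt\pi}{48}(37\sqrt3-18\pi).$$
Since $M^3rg=I^3G_1/(256\pi)$, (5.4) gives $W_{4,1}=I^3\Lambda$. Both coefficients in $\Lambda$ are nonzero because $\pi$ is transcendental. ∎

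*End of the proof of Theorem 3.* In Case B, $\mathcal H_0=\{\nabla\Gamma_1\times\boldsymbol p:\boldsymbol p\in\mathbb R^3\}$. Conservation of impulse therefore gives $F_0=IG_1e_\theta$. By (4.4) and (4.5), $\boldsymbol W_{4,1}$ depends only on $F_0$.

We may thus compute it on an axisymmetric flow without swirl that has the same impulse and has $\omega_0\in C_c^\infty(\Omega)$. Both expansions apply to that flow. By their uniqueness, $\boldsymbol W_{4,1}=I^3\Lambda e_\theta$. ∎

### 5.3 Proof of Theorem 2(c)

Take $\kappa=1$. By (4.3)–(4.5), there is no logarithm below level 7, and $W_{7,1}=J_\infty^3\widetilde\Lambda$ with $\widetilde\Lambda$ universal. We show that the $Y_5$ component of $\widetilde\Lambda/r$ is nonzero. Normalize $F_1=\zeta g$.

If $\phi=Y_i\psi(s)$ and $F=Y_j\gamma(s)$, then (5.1) gives
$$B(f,F)=Y_{i+j+1}\big((2+i)\psi\gamma'-j\psi'\gamma\big)+\text{lower harmonics}.\tag{5.7}$$
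So the top harmonic of $B(F_1,F_1)$ is $Y_3g(\Phi_3-3\Phi_2)$. By (4.4) and (5.3), the top harmonic of $Z$ is $Y_3\tilde w$, where
$$\tilde w=\frac{g\tilde v}{320},\qquad\tilde v=13\Phi_{-1}+65\Phi_0+130\Phi_1-190\Phi_2-15\Phi_3-3\Phi_4 .$$
Write $(-\Delta)^{-1}(Y_3\tilde w)=Y_3\tilde\chi$. By (5.7), the $Y_5$ coefficient of $B(F_1,Z)+B(Z,F_1)$ is
$$S_5=3\Phi_2\tilde w'-3\Phi_2'\tilde w-5\tilde\chi g-\tilde\chi'g .$$
We must show that $A_5=\int_0^\infty S_5h\,ds\ne0$, where $h=(\frac{15}2-s)s^{13/2}$.

Integrate by parts, and use (5.2) together with
$$g(h'-6h)=s^{9/2}D_3\big((6s^2+\tfrac92s+\tfrac92)g\big).$$
This gives
$$A_5=\frac32\int_0^\infty\tilde w\,s^{9/2}\Big(5s\big(s-\tfrac92\big)\Phi_2-(33s+3)g\Big)ds .$$
By (5.2), $\rho^9\tilde v=\alpha(s)E+\beta(s)\rho g$, where $\beta$ is a polynomial with rational coefficients and
$$\alpha=\sum_n\alpha_ns^n=-52s^5+130s^4+130s^3-285s^2-\tfrac{225}4s-\tfrac{315}8 .$$
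Since $\rho^9\tilde v=O(\rho^9)$ at $0$, we have $\beta(0)=-\alpha(0)$. Using $\rho s\Phi_2=\frac3{2s}(E-\rho g)-\rho g$, we obtain
$$A_5=\frac3{320}\int_0^\infty g(\alpha E+\beta\rho g)\Big(\frac{15}2\Big(1-\frac9{2s}\Big)(E-\rho g)-\Big(38s-\frac{39}2\Big)\rho g\Big)d\rho .$$

Expand this in the $a_n,b_n,c_n$. Negative indices occur only in the combination $c_{-1}-2b_{-1}=-2c$. For $n\ge0$, (5.6) shows that $a_n,b_n\in\mathbb Qa$ and $c_n\in\gamma_nc+\mathbb Qa$, where
$$(\gamma_0,\dots,\gamma_5)=\big(1,\tfrac12,\tfrac34,\tfrac{15}8,\tfrac{105}{16},\tfrac{945}{32}\big).$$
Put $\gamma_{-1}=-2$. Then $\sum\alpha_n\gamma_n=-720$ and $\sum\alpha_n\gamma_{n-1}=-120$. Hence
$$A_5\in\frac9{128}(-720+540)\,c+\mathbb Qa=-\frac{405}{32}c+\mathbb Qa .$$
Since $c/a=\pi\sqrt3/12$ is irrational, $A_5\ne0$.

It remains to give examples. Choose $\omega_*\in C_c^\infty(\Omega)$ with $\int r^2\omega_*=0$ and $\int r^2z\,\omega_*\ne0$. Start the flow at time $1$ from $\varepsilon\omega_*$; a time shift changes neither $I$ nor $J_\infty$. Take $m=1$. For small $\varepsilon$, Lemma 4 and (2.6) make the Duhamel map of (2.2) a contraction on the ball $\sup_\tau\|f\|\le C\varepsilon$. Thus
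$$F_1=P_1f(0)-\int_0^\infty e^{-\tau/2}P_1B(f,f)\,d\tau=P_1f(0)+O(\varepsilon^2).$$
So $J_\infty=\varepsilon\int r^2z\,\omega_*+O(\varepsilon^2)\ne0$. ∎

## 6. Sharpness of the moment condition

**Proposition 11.** Let $\omega_0\ge0$ with $(1+r^2)\omega_0\in L^1(\Omega)$. Let $\omega_{\rm app}$ be any finite sum of the form in (1.2), with rapidly decaying profiles and total impulse $I$. Suppose that, for some $p\in[1,\infty]$,
$$\|\omega(t)-\omega_{\rm app}(t)\|_{L^p(\Omega)}=O(t^{1/p-2-m/2}).$$
Then $r^2|x|^{m'}\omega_0\in L^1(\Omega)$ for all $0\le m'<m$.

*Proof.* Let $\varepsilon>0$, let $t$ be large, and put $R=t^{1/2+\varepsilon}$. Hölder's inequality gives
$$\int_{|x|<R}r^2|\omega-\omega_{\rm app}|\le Ct^{4\varepsilon-m/2}.$$
Both functions have impulse $I$, and the impulse of $\omega_{\rm app}$ in $|x|>R$ decays faster than any power of $t$. Hence
$$\int_{|x|>R}r^2\omega(t)\le Ct^{4\varepsilon-m/2}.$$

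Apply the reverse inequality of Lemma 9 with $T=t$ and
$$h(X)=\Big(1+\exp\frac{2R-\sqrt{T+|X|^2}}{\sqrt T}\Big)^{-1}.$$
This weight satisfies the hypothesis of that lemma with an absolute constant $K$. Moreover $h\le1$ everywhere, $h\ge\frac12$ for $|X|\ge2R$, and $h\le e^{1-t^\varepsilon}$ for $|X|\le R$. Therefore
$$\int_{|x|>2R}r^2\omega_0\le Ct^{4\varepsilon-m/2}=CR^{-(m-8\varepsilon)/(1+2\varepsilon)}$$
for all large $R$. Since $\varepsilon$ is arbitrary, the claim follows. ∎
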